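# Drag force at the speed of sound in the one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the force on a weak point defect moving through the Lieb-Liniger gas at a velocity $v$ close to the speed of sound $c$. Bogoliubov theory gives a discontinuous force here, and perturbation theory cannot resolve the jump. For large Luttinger parameter $K$ the force becomes a universal function of $K(v-c)/c$, which we analyze to all orders. This function is exactly constant for $v>c$, so quantum fluctuations round the Landau threshold on one side only. The area under its subsonic part is obtained in closed form. Its tail decays as $\exp[-bK(1-v/c)]$ with $16/3\le b\le112/9$, which is parametrically slower than the existing interpolation formula predicts. At any coupling the force has a corner at $v=c$, fixed by the equation of state.

## I. Introduction

A superfluid should flow past a weak obstacle without friction until it reaches Landau's critical velocity. In one dimension this threshold is not sharp, because quantum fluctuations allow dissipation at every velocity. It is therefore natural to ask how the threshold reappears when the interaction becomes weak. The answer determines how far below the speed of sound a current must be in order to last.

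The question can be posed for cold atoms in a waveguide [1], which realize the Lieb-Liniger (LL) model [2] with contact interaction $g_{\rm B}\delta(x)$. At density $n$ the coupling is measured by $\gamma=mg_{\rm B}/\hbar^2n$, or by the Luttinger parameter $K=\pi\hbar n/mc$. For weak interactions $K\simeq\pi/\sqrt\gamma\gg1$. We set $\hbar=m=1$ and work at zero temperature. In linear response, a defect $g_{\rm i}\delta(x-vt)$ on a ring of length $L$ feels the force [3]

$$F_{\rm v}=g_{\rm i}^2\int_0^\infty dk\,k\,\frac{S(k,kv)}{L}\equiv 2g_{\rm i}^2n\,f(v),\tag{1}$$

where $S(k,\omega)$ is the dynamic structure factor (DSF).

Astrakharchik and Pitaevskii [3] found $f\propto v^{2K-1}$ for $v\ll c$, and the step $f=\theta(v-c)$ in Bogoliubov theory. Cherny, Caux and Brand [4] obtained $f$ at all velocities from an interpolating expression for the DSF and from finite-size numerics. They noted that the two methods disagree on the onset of the force at small $\gamma$. The prefactor of the small-velocity law now follows from exact form factors [5]. At strong coupling $f$ is known to first order in $1/\gamma$ [6] and the DSF to second order [7]. Finite temperature [8] and fluctuations around a finite subcritical barrier [9] have also been considered. To our knowledge, there is no controlled weak-coupling result near $v=c$, where the whole rise of the force takes place.

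In this paper we treat that region. For $K\to\infty$ the force takes the scaling form

$$f(v)=\Phi(z),\qquad z=\frac{4K}{9}\,\frac{v-c}{c},\tag{2}$$

where $\Phi$ contains no parameters. We show that

$$\Phi(z)=1\quad\text{for all }z>0,\tag{3}$$

$$\int_{-\infty}^0\Phi(z)\,dz=\frac{4\pi^2}{81}-\frac13,\tag{4}$$

$$t_c\equiv-\limsup_{y\to\infty}\frac1y\ln\int_{-\infty}^{-y}\Phi(z)\,dz\ \in\ [12,\,28].\tag{5}$$

In the integrated sense of Eq. (5), the subsonic force thus falls as $\exp[-bK(1-v/c)]$ with $b=4t_c/9$. Equation (2) rests on the established low-energy theory of the LL model [10]. Equations (3)–(5) are proved for that theory without further approximation.

## II. Landau criterion near the speed of sound

The defect creates excitations on the line $\omega=vk$. A Bogoliubov phonon has phase velocity $c+k^2/8c$ at small $k$, so it can be emitted only if $v>c$. At the longest wavelengths, however, the excitations are fermionic particles and holes with energies $ck\pm k^2/2m^*$, where [10,11]

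$$\frac1{m^*}=\frac{1}{2c\sqrt K}\frac{d(nc)}{dn}.\tag{6}$$

At weak coupling $1/m^*=3/(4\sqrt K)$. The hole branch, which becomes the dark soliton at larger $k$, lies below the sound line and permits subsonic drag.

The two corrections to the sound velocity are comparable at $k\sim c/\sqrt K$, where both are of order $c/K$. For $|v-c|\sim c/K$ the defect therefore probes momenta at which neither phonons nor fermions are weakly interacting. All orders of perturbation theory must be kept.

## III. Drag force near the threshold

### A. Chiral Hamiltonian

In terms of the density $\rho=n+\delta\rho$ and the velocity field $u$, the long-wavelength Hamiltonian is

$$H=\frac12\int dx\Big[\rho u^2+\frac{(\partial_x\rho)^2}{4\rho}+g_{\rm B}\rho^2\Big].$$

For right-moving waves $u=c\,\delta\rho/n$ and

$$\delta\rho(x)=\sqrt{\frac n{4\pi c}}\int_0^\infty dk\,\sqrt k\,\big(a_ke^{ikx}+{\rm H.c.}\big).\tag{7}$$

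The leading corrections to linear sound are $(\partial_x\delta\rho)^2/8n$ and $c^2\delta\rho^3/2n^2$. With $P$ the momentum operator, they give

$$H=cP+\beta\!\int\! dk\,k^3a_k^\dagger a_k+\frac{\alpha}{\sqrt2}\!\int\! dk_1dk_2\sqrt{k_1k_2(k_1+k_2)}\,\big(a^\dagger_{k_1}a^\dagger_{k_2}a_{k_1+k_2}+{\rm H.c.}\big),\tag{8}$$

where $\beta=1/8c$ and $\alpha^2=9/(32K)$. This is the quantum Korteweg-de Vries Hamiltonian. Pustilnik and Matveev [10] derived it from the LL model and found its elementary excitations. Its threshold singularities have been studied semiclassically [12,13]. Equation (1), however, requires the DSF inside the continuum.

The natural units of momentum and velocity are

$$k_0=\alpha/\beta=c\sqrt{18/K},\qquad v_0=\alpha^2/\beta=9c/4K.$$

On this scale $\delta\rho/n$ and $k^2/c^2$ are both of order $1/K$. The omitted terms carry an extra factor of one of these, or couple nonresonantly to left movers and act only in second order. They are therefore smaller by $1/K$ [10]. Short-wavelength fluctuations shift the sound velocity by an amount comparable to $v_0$, so $c$ in Eqs. (2) and (8) must be the exact sound velocity.

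### B. Dynamic response

Consider states of total momentum $k=qk_0$, made of $N$ phonons with momenta $kx_1,\dots,kx_N$. We write their amplitude as $\sqrt{x_1\cdots x_N}\,\psi_N(x)$, with $\psi_N$ symmetric. The norm is then

$$\|\psi\|^2=\sum_{N\ge1}\int d\mu_N|\psi_N|^2,\qquad d\mu_N=\frac1{N!}\,\delta\Big(1-\sum_ix_i\Big)\prod_ix_i\,dx_i .$$

On these states Eq. (8) reads $H=k(c+v_0h_q)$, with

$$h_q=qV+q^2D,\qquad D=\sum_ix_i^3,\qquad V=A+A^\dagger,\tag{9}$$

$$(A^\dagger\psi)_{N+1}(x)=\sqrt2\sum_{i<j}(x_i+x_j)\,\psi_N(x^{ij}),$$

$$(A\psi)_N(x)=\frac1{\sqrt2}\sum_i\int_0^{x_i}dy\,y(x_i-y)\,\psi_{N+1}(x^{i,y}).$$

In the configuration $x^{ij}$ the phonons $i$ and $j$ are merged. In $x^{i,y}$ the phonon $i$ is split into $y$ and $x_i-y$. The two operators are adjoint because

$$\int d\mu_N\sum_i\int_0^{x_i}dy\,y(x_i-y)\,(\cdots)=2\int d\mu_{N+1}\sum_{i<j}(x_i+x_j)\,(\cdots)\tag{10}$$

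for any function of an $(N+1)$-phonon configuration and a marked pair in it.

Both terms of $h_q$ are bounded. Convexity gives $N^{-2}\le D\le1$. The Cauchy-Schwarz inequality with weight $y(x_i-y)/x_i$, together with Eq. (10), gives

$$|\langle\phi|A^\dagger|\psi\rangle|^2\le\frac12\Big\langle\psi\Big|\sum_ix_i^2\Big|\psi\Big\rangle\Big\langle\phi\Big|\sum_{i\ne j}x_ix_j\Big|\phi\Big\rangle\le\frac12\|\psi\|^2\|\phi\|^2 .$$

The density operator (7) creates the normalized one-phonon state $\Omega$, with weight $nk/2c$. Note that $D\Omega=\Omega$. With $z=(v-c)/v_0$ we obtain

$$\frac{S(k,kv)}L=\frac n{2cv_0}\langle\Omega|\delta(z-h_q)|\Omega\rangle .$$

Since $k_0^2=8cv_0$, Eq. (1) takes the form (2), with

$$\Phi(z)=\int_0^\infty 2q\,dq\,\langle\Omega|\delta(z-h_q)|\Omega\rangle .\tag{11}$$

We understand Eq. (11) as a measure in $z$. Dropping $V$ returns the Bogoliubov step $\theta(z)$.

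### C. Drag force at supersonic velocities

At fixed $q$ the spectral function in Eq. (11) is not known. Its integral can nevertheless be controlled by continuing to complex momentum, in the spirit of complex scaling [14].

Fix $\zeta=|\zeta|e^{i\chi}$ with $0<\chi<\pi$. Let $R=(\zeta-h_q)^{-1}$ and $G=\langle\Omega|R|\Omega\rangle$, and define

$$\Delta(\zeta)=\int_0^\infty2q\,dq\Big[G-\frac1{\zeta-q^2}\Big].\tag{12}$$

Take $q=|q|e^{-i\varphi}$ in the sector $0\le\varphi\le(\pi-\chi)/2$. Since $V$ is Hermitian and $D\ge0$,

$${\rm Im}\,\frac{\zeta-h_q}{q}=\frac{|\zeta|}{|q|}\sin(\chi+\varphi)+|q|D\sin\varphi\ \ge\ \frac{|\zeta|}{|q|}\sin(\chi+\varphi).$$

Hence $R$ is analytic in $q$ throughout the sector. It is also uniformly bounded there, with $\|R\|\le[\,|\zeta|\sin(\chi+\varphi)]^{-1}$.

To estimate the integrand at large $|q|$, put $R_0=(\zeta-q^2D)^{-1}$. Applying the resolvent identity twice and using $\langle\Omega|V|\Omega\rangle=0$, we find

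$$G-\frac1{\zeta-q^2}=\frac{q^2}{(\zeta-q^2)^2}\langle\Omega|VRV|\Omega\rangle .$$

The state $V\Omega$ contains two phonons, for which $D\ge1/4$. Thus $R_0V\Omega=O(q^{-2})$, and $RV\Omega=(1+qRV)R_0V\Omega=O(q^{-1})$. The bracket in Eq. (12) is therefore $O(q^{-3})$ uniformly in the sector. The integral converges, and its contour may be rotated to the ray $q=\kappa\sqrt{-\zeta}$, $\kappa>0$.

On this ray we introduce

$$E=1+\kappa^2D,\qquad W_\kappa=\kappa E^{-1/2}VE^{-1/2}.$$

The operator $W_\kappa$ is bounded, Hermitian and independent of $\zeta$. In terms of it,

$$\zeta-h_q=\zeta E^{1/2}\big(1+W_\kappa/\sqrt{-\zeta}\big)E^{1/2}.$$

Because $W_\kappa$ changes $N$ by one, odd functions of $W_\kappa$ have zero average in $\Omega$. It follows that

$$G=\frac{1}{1+\kappa^2}\langle\Omega|(\zeta+W_\kappa^2)^{-1}|\Omega\rangle .$$

Substituting this and $2q\,dq=-\zeta\,2\kappa\,d\kappa$ into Eq. (12) yields

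$$\Delta(\zeta)=\int_0^\infty\frac{2\kappa\,d\kappa}{1+\kappa^2}\Big\langle\Omega\Big|\frac{W_\kappa^2}{\zeta+W_\kappa^2}\Big|\Omega\Big\rangle .\tag{13}$$

By Eqs. (11) and (12), $-{\rm Im}\,\Delta/\pi$ is the Poisson integral of $\Phi(z)-\theta(z)$. Stieltjes inversion of Eq. (13) gives the exact representation

$$\Phi(z)=\theta(z)+\int_0^\infty\frac{2\kappa\,d\kappa}{1+\kappa^2}\,\langle\Omega|W_\kappa^2\,\delta(z+W_\kappa^2)|\Omega\rangle .\tag{14}$$

The second term is supported on $z<0$, which proves Eq. (3).

Above the speed of sound, the weight lost by the phonon peak is thus restored exactly by multiparticle emission. This holds even for $0<z\ll1$, where the peak no longer exists. Integrability was not used, so the result applies to any one-dimensional fluid described by Eq. (8) with $\beta>0$.

### D. Drag force at subsonic velocities

Equation (14) gives all moments of the subsonic force:

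$$m_j\equiv\int_{-\infty}^0|z|^{j-1}\Phi(z)\,dz=\int_0^\infty\frac{2\kappa\,d\kappa}{1+\kappa^2}\,\|W_\kappa^j\Omega\|^2,\qquad j\ge1.\tag{15}$$

Up to a sign, $m_j$ is the $j$-loop coefficient in the expansion of $\Delta(\zeta)$ in powers of $1/\zeta$. The subsonic force vanishes in every order of phonon perturbation theory, but each of its moments is given exactly by a single order.

For $j=1$ we use $(A^\dagger\Omega)_2=\sqrt2$. For two phonons $D=1-3w$, where $w=x(1-x)$. With $\sigma=\kappa^2$,

$$m_1=\int_0^1dx\int_0^\infty\frac{w\,\sigma\,d\sigma}{(1+\sigma)^2[1+\sigma(1-3w)]}=\int_0^1dx\,\frac{-\ln(1-3w)-3w}{9w}.$$

Expanding the logarithm gives

$$-\int_0^1\frac{\ln(1-3w)}w\,dx=2\sum_{l\ge1}\frac{3^l}{l^2\binom{2l}l}=4\arcsin^2\frac{\sqrt3}2=\frac{4\pi^2}9 .$$

This proves Eq. (4). In physical units, the area under the subsonic part of $f(v)$ is

$$v_0m_1=\Big(\frac{\pi^2}9-\frac34\Big)\frac cK\approx0.347\,\frac cK.\tag{16}$$

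### E. Exponential tail

The rate $t_c$ of Eq. (5) is the point at which the Laplace transform

$$\mathcal L(t)=\int dz\,\Phi(z)e^{-tz}=\int_0^\infty2q\,dq\,\langle\Omega|e^{-th_q}|\Omega\rangle,\qquad t>0,\tag{17}$$

starts to diverge. Both bounds on $t_c$ come from the identity

$$\Big\langle\psi\Big|h_q+\frac{N-1}6\Big|\psi\Big\rangle=\sum_N\int d\mu_N\sum_i\int_0^{x_i}\!dy\,y(x_i-y)\Big|\sqrt6\,q\,\psi_N(x)+\frac{\psi_{N+1}(x^{i,y})}{2\sqrt3}\Big|^2 .\tag{18}$$

To check it, expand the square. The first term gives $q^2D$, because $\int_0^xy(x-y)\,dy=x^3/6$. The cross term gives $qV$. The last term gives $(N-1)/6$, by Eq. (10) and the fact that $\sum_{i<j}(x_i+x_j)=N-1$ for $N$ phonons. Rescaling $q$ in Eq. (18), we obtain

$$\lambda_1q^2D+\lambda_2qV+\frac{\lambda_2^2}{6\lambda_1}(N-1)\ge0\qquad(\lambda_1>0,\ \lambda_2\text{ real}).\tag{19}$$

Thus a strongly subsonic state must contain many phonons.

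*Lower bound on $t_c$.* We use a time-dependent version of the exponential weights of Ref. [15]. Fix $0<s<6$. For $0<t\le s$ define

$$\phi(t)=e^{\lambda(t)(N-1)}e^{-th_q}\Omega,\qquad\tanh\lambda(t)=1-t/s .$$

The $N$-phonon component of $e^{-th_q}\Omega$ has norm at most $e^{t\|h_q\|}(t\|h_q\|)^{N-1}/(N-1)!$, while $e^\lambda\le\sqrt{2s/t}$. Hence $\phi$ is well defined and tends to $\Omega$ as $t\to0$.

The weight transforms $V$ into $e^\lambda A^\dagger+e^{-\lambda}A$, whose Hermitian part is $V\cosh\lambda$. Using $\dot\lambda=-s^{-1}\cosh^2\lambda$, we find

$$\frac12\frac d{dt}\|\phi\|^2=-\Big\langle\phi\Big|q^2D+qV\cosh\lambda+\frac{\cosh^2\lambda}s(N-1)\Big|\phi\Big\rangle .$$

Now apply Eq. (19) with $\lambda_2=\cosh\lambda$ and a fixed $\lambda_1$ between $s/6$ and $1$. Set $\epsilon=\min\{1-\lambda_1,\ 1/s-1/(6\lambda_1)\}>0$. The operator in the expectation value is then at least

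$$\epsilon\,(q^2D+N-1)\ge\epsilon\,(q^2/N^2+N-1)\ge\epsilon\,(q^{2/3}-1).$$

Since $\lambda(s)=0$, integration over $t$ gives

$$\langle\Omega|e^{-2sh_q}|\Omega\rangle\le\exp[-2s\epsilon(q^{2/3}-1)].\tag{20}$$

So $\mathcal L(t)$ is finite for $t<12$, and $t_c\ge12$.

Equation (20) has two further consequences. Momenta $k\gg k_0$ contribute negligibly at fixed $z$, as the use of Eq. (8) requires. Also, the subsonic part of $\Phi$ has a finite exponential moment, so the numbers (15) determine it uniquely.

*Upper bound on $t_c$.* The right-hand side of Eq. (18) vanishes for $\Psi_N=(-6\sqrt2\,q)^{N-1}$. Using $\int d\mu_N=1/[N!\,(2N-1)!]$ and $(2j+1)!\ge4^j(j!)^2$, we obtain

$$\|\Psi\|^2=\sum_{j\ge0}\frac{(72q^2)^j}{(j+1)!\,(2j+1)!}\le\sum_{j\ge0}\frac{(18q^2)^j}{(j!)^3}\le e^{3(18q^2)^{1/3}}.\tag{21}$$

For a state of the form $\psi=\Psi F$, Eq. (9) becomes

$$-\Psi^{-1}h_q\Psi F=6q^2\sum_i\int_0^{x_i}\!dy\,y(x_i-y)\big[F(x^{i,y})-F(x)\big]+\frac16\sum_{i<j}(x_i+x_j)\big[F(x^{ij})-F(x)\big]+\frac{N-1}6F.$$

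The first two terms generate a Markov process of the coagulation-fragmentation type [16]. Phonons split at the total rate $q^2D\le q^2$ and merge at the total rate $(N-1)/6$.

Start this process from one phonon, and let $\bar N(t)$ be the mean of the phonon number $N_t$. The Feynman-Kac formula and Jensen's inequality give

$$\langle\Omega|e^{-sh_q}|\Psi\rangle=\mathbb E\exp\int_0^s\frac{N_t-1}6\,dt\ \ge\ \exp\int_0^s\frac{\bar N-1}6\,dt.\tag{22}$$

The mean obeys

$$\frac{d\bar N}{dt}=q^2\,\mathbb ED-\frac{\bar N-1}6\ \ge\ \frac{q^2}{\bar N^2}-\frac{\bar N}6,$$

so that $\bar N^3\ge6q^2(1-e^{-t/2})$. Moreover,

$$\int_0^\infty\big[1-(1-e^{-t/2})^{1/3}\big]dt=6-3\ln3-\pi/\sqrt3<0.9 .$$

Therefore $\int_0^s\bar N\,dt\ge(6q^2)^{1/3}(s-0.9)$. The Cauchy-Schwarz inequality and Eqs. (21) and (22) now yield

$$\langle\Omega|e^{-2sh_q}|\Omega\rangle\ge\frac{\langle\Omega|e^{-sh_q}|\Psi\rangle^2}{\|\Psi\|^2}\ge\exp\Big[(6q^2)^{1/3}\Big(\frac{s-0.9}3-3^{4/3}\Big)-\frac s3\Big].$$

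At $s=14$ the coefficient of $(6q^2)^{1/3}$ is positive, since $13.1/3>4.36$ and $3^{4/3}<4.33$. Hence $\mathcal L(28)=\infty$ and $t_c\le28$. This completes the proof of Eq. (5).

### F. Why the interpolation formula misses the tail

In the scaling limit, the DSF used in Ref. [4] becomes a beta distribution, proportional to $(z-z_-)^{\mu_-}(z_+-z)^{-\mu_+}$. Here $z_\pm(q)$ and $\mu_\pm(q)$ are the exact edges and edge exponents [17]. For $q\gg1$ one has $z_+\simeq q^2$, $-z_-\propto q^{2/3}$, $\mu_-\propto q^{2/3}$ and $0<\mu_+<1$ [10,12,17].

The weight of this distribution on $z<0$ is at most

$$(|z_-|/z_+)^{\mu_-}\sim\exp(-{\rm const}\cdot q^{2/3}\ln q).$$

Reaching $z=-y$ requires $|z_-|>y$, that is, $q^{2/3}\gtrsim y$. The resulting force falls as $\exp(-{\rm const}\cdot y\ln y)$, which corresponds to $t_c=\infty$ and is excluded by Eq. (5).

The interpolation therefore underestimates the subsonic force by an unbounded factor, although it is built from the exact edges and exponents. The sign of this error agrees with the discrepancy reported in Ref. [4].

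### G. Arbitrary coupling

The local behavior at $v=c$ can be found for any $\gamma$. At small momentum the DSF is a rectangle [5,11]:

$$S(k,\omega)/L=Km^*/(2\pi k)\quad\text{for}\quad|\omega-ck|<k^2/2m^* .$$

The line $\omega=vk$ enters this rectangle at $k=2m^*|v-c|$. The lower end of the integral (1) thus contributes to $f$ the term

$$-\frac1{2n}\,\frac{Km^*}{2\pi}\,2m^*|v-c|=-\frac{m^{*2}}{2c}|v-c| .$$

At any fixed $k>0$ the sound line stays away from the edges of the continuum. We make the usual assumption that the DSF is smooth there, so that the rest of the integral is differentiable at $v=c$. Sections III C–E do not use this assumption. We obtain

$$f'(c-0)-f'(c+0)=m^{*2}/c,\tag{23}$$

with $m^*$ given by Eq. (6).

At strong coupling $m^*=1+4/\gamma$, and the jump is $(1+8/\gamma)/c$. This agrees with the first-order result of Ref. [6], which is $f=[1+(8/\gamma)\ln(v/c)]\,v/c$ below the speed of sound and $f=1$ above it. The corner is also implicit in the interpolation of Ref. [4], which reduces to the same rectangle.

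At weak coupling $m^{*2}=16K/9$. Combining Eqs. (3) and (23), we find

$$\Phi(z)\simeq1+4z,\qquad z\to0^- .\tag{24}$$

Exactly at the speed of sound, the force thus tends to its full supersonic value as $K\to\infty$.

### H. Currents in a ring

A ring current of velocity $v$ initially slows down at the rate $\dot v=-2g_{\rm i}^2f(v)/L$. At weak coupling, a current just above the speed of sound decays as quickly as a highly supersonic one. A current becomes long lived only when $1-v/c\gg1/K$, and its decay is then slowed by a factor of order $\exp[bK(1-v/c)]$.

These statements require a long ring, $k_0L\gg1$, and a low temperature, $T\ll ck_0$. The defect must also be weak on the scale of the crossover. Its static deformation, $\delta\rho/n\sim g_{\rm i}/\sqrt{c^2-v^2}$, must be small compared with $1/K$, which gives $g_{\rm i}\ll cK^{-3/2}$.

## IV. Conclusion

In the weakly interacting one-dimensional Bose gas, the Landau threshold is replaced by a universal crossover of width $c/K$ that lies entirely below the speed of sound. Above $c$ the force keeps its Bogoliubov value to all orders of the scaling theory. Below $c$ it drops linearly, encloses the area (16), and ends in an exponential tail. The representation (14) and the moments (15) determine the whole curve.

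We have not found a closed form for $\Phi(z)$ at $z<0$, and the tail coefficient is only confined to $16/3\le b\le112/9$. Corrections of relative order $1/K$ remain to be calculated, as does the exponent that connects this tail to the power law at $v\ll c$.
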